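# Expressive completeness and a complete Hoare calculus for higher-order functions with local state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida, Honda and Berger introduced a Hoare logic for higher-order programs with local state, whose assertions are interpreted up to contextual equivalence. We determine the exact expressive power of its assertion language. In every context with closed types, it defines precisely the arithmetical properties that are invariant under contextual equivalence. In particular, its reachability predicate can be eliminated at all types. We then give a compositional proof system that is sound and relatively complete for arbitrary assertions, for both total and partial correctness.

## 1. Introduction

### Known results

Yoshida, Honda and Berger [1] give a total-correctness logic for call-by-value PCF with recursive types and general references. Its assertions contain no program text. Their main results are:

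- soundness of the proof rules (Theorem 4.3);
- elimination of the reachability predicate ↪ at types containing no arrow and no type variable (Theorem 5.10);
- observational completeness: two programs satisfy the same triples exactly when they are contextually equivalent (Theorem 7.1).

At function types they show that reachability is undecidable, and give no elimination.

Descriptive and relative completeness for total correctness are also stated in [1, §7.1]. The proofs are deferred to the note [2] and are said to follow [3], which treats logics without local state. Berger and Tratt [4] apply the same method to meta-programming. That method describes a program as the least one satisfying a specification, so it yields postconditions that are upward closed in the contextual preorder. It does not cover a valid triple such as {T} λ().Ω :ᵤ {¬ u•()⇓}, where Ω diverges.

The soundness theorem of [1] also needs a repair. As printed, rule [Subs] permits substituting !x for an auxiliary variable i. It then turns the valid triple {!x=i} x:=!x+1 {!x=i+1} into an invalid one. We use no theorem of [1–4].

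Completeness results are also known for Charguéraud's characteristic formulae [5] and for Iris (see, for example, [6]). Those are higher-order logics over explicit heaps. They do not address what a first-order language can define when it sees states only up to contextual equivalence.

### New results

A context is *closed* if it has no free type variables. An assertion is *local* if its truth is unaffected by the rest of the model; §2 gives the precise definition.

**Theorem 1 (soundness and relative completeness).** Every judgement derivable in the system of §6 is valid. Conversely, a valid total or partial correctness judgement Γ ⊢ {C} N :ᵤ {D} is derivable in each of these cases:

1. Γ is closed, and C and D are arbitrary;
2. D is local, and Γ and C are arbitrary.

All side conditions reduce effectively to sentences of first-order arithmetic.

**Theorem 2 (expressive completeness).** Let Γ be closed. For a class 𝒫 of Γ-models, the following are equivalent:

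1. 𝒫 is defined by an assertion;
2. 𝒫 is arithmetical and closed under contextual equivalence;
3. 𝒫 is defined by a local assertion that does not contain reachability.

The translations are effective. In particular, reachability is eliminable at all types, including function and recursive types. The translation depends on Γ.

**Theorem 3 (explicit weakest preconditions).** For every program N and local postcondition D, the assertion wp(N,u,D) of §3 is local, and it holds exactly when N terminates with a result u and a state satisfying D. It is defined by recursion on N, without Gödel coding and without introducing reachability.

To my knowledge, Theorem 2 is the first characterisation of definability for this logic. Theorem 1 goes beyond the earlier completeness results in three ways. It needs neither upward closure nor the thinness condition of [1] for the triple being proved. It covers partial correctness. It uses only the ordinary consequence rule, with neither [Subs] nor [Cons-Eval].

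### The obstacle

The natural way to describe a function is to say how it behaves in every future state. With hidden state this does not determine the function. Take a hidden location l containing false, and let

    b = λ(). !l
    h = λg. (l := true; let v = g() in l := false; v).

After every completed computation, l contains false. So b and λ().false behave identically in every state reached by the modality □. Yet h distinguishes them.

We overcome this with the hiding quantifier ν. It lets us pass to an equivalent model in which the whole store is exposed. We prove that in such a model a behavioural description does determine a function, even if the candidate function has private state of its own.

## 2. Setting

### Programs

We use the language of [1, §2.1]. Its types are Unit, Bool, Nat, α⇒β, α×β, α+β, Ref α, type variables and equi-recursive types. Closed types are thus regular trees. There are finitely many total computable operations on base types, including +, ×, truncated subtraction and equality. References can be compared, as in [1, Remark 3.4]; we write this operation ==.

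Write ≅ for contextual congruence, taken over all well-typed stores. We use these standard facts.

- Evaluation is type safe, and deterministic up to the names of fresh locations.
- A run reads and changes only the part of the store reachable from the term.
- The CIU theorem [7]: N ≅ N′ iff (E[Nξ],σ) and (E[N′ξ],σ) both terminate or both diverge, for all evaluation contexts E, closing value substitutions ξ and stores σ. In particular, ≅ contains the store-free reductions, with variables counted as values.

*Logical terms* e and *kernel programs* N are given by

    e ::= x | c | op(e,…,e) | ⟨e,e⟩ | πᵢ e | injᵢ e | !e

    N ::= e | ref x | λx.N | f x | x := y | let x = N in N
        | if y then N else N | case y of {injᵢ xᵢ. Nᵢ}

Here f, x and y are variables, and constants c include locations.

Every program is effectively congruent to a kernel program. First replace each μf.λx.N by

    F = λx. W W x,   where   W = λw.λx. N[(λx. w w x)/f].

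This is typable with recursive types. Moreover F V reduces without effects to N[F/f,V/x], which simulates the rule for μ. Then name all operands by `let`, in evaluation order. We treat general programs as abbreviations for their kernel forms.

### Models

A context Γ types finitely many variables and public locations. For closed Γ, a *Γ-model* is M = (ν l̃)(ξ,σ). Here ξ gives well-typed closed values to the variables of Γ, and σ is a well-typed finite store on the public locations and the hidden locations l̃.

For a program N over Γ, the model M[u:N] is obtained by running (Nξ,σ), binding u to the result, and hiding the new locations. It is undefined if the run diverges. The statement M[u:N] ⊨ D includes definedness.

A *Γ-test* is a program of type Unit over Γ. We write M ≈ M′ if the same Γ-tests converge in both models. This is the equivalence of [1, Definition 3.2]. We write "T ∼ T′ in M" if both tests converge in M or both diverge.

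If M′ has type Γ′ ⊇ Γ, its restriction M′|Γ deletes the other variables and hides the other public locations. We say that M′ *extends* a Γ-model M if M′|Γ ≈ M.

**Lemma 4.** Let M′ extend the Γ-model M, and let N be a program over Γ. Then M′[u:N] is defined iff M[u:N] is, and in that case it extends M[u:N].

*Proof.* A (Γ,u)-test T converges after running N iff the Γ-test `let u = N in T` converges beforehand. For definedness take T = (). ∎

As in [1, Definition 3.7], a program L over Γ is *functional* if M[u:L] extends M for every Γ-model M for which it is defined. Values, logical terms and `ref x` are functional. A functional program may still alter the store, for example by wrapping stored functions in a way that only its result can reveal. Our proofs allow for this.

### Assertions

Boolean connectives are classical. The other clauses follow [1, Definition 3.11].

| Assertion | Holds in the Γ-model M iff |
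|---|---|
| e = e′ | M[w:e] ≈ M[w:e′] (false if the types differ) |
| e•e′=z{C} | M[z: e e′] ⊨ C |
| ∃x.C | M[x:L] ⊨ C for some functional L |
| ∃X.C | M ⊨ C[α/X] for some closed type α |
| νx.C | M′[x:l] ⊨ C for some (Γ,l)-model M′ extending M, with l a new public location |
| □C | C holds in every defined M[u₁:N₁]…[uₙ:Nₙ], n ≥ 0 |
| [!e]C | for every functional L, if e:=L terminates in M, the resulting Γ-model satisfies C |
| e ↪ e′ | in every M′ ≈ M, the location e′ is reachable through the store from the locations occurring in the value of e |

The remaining quantifiers and modalities are duals. We write e′ # e for ¬(e ↪ e′), and e•e′⇓ for e•e′=z{T}.

The table fixes two readings of [1]. Type quantification is instantiation. Content quantification performs the assignment of a functional term, as described in [1, §3.7].

Models are finite syntactic objects, and we fix an effective coding of them. A class of models is *arithmetical* if its set of codes is first-order definable in (ℕ,+,×).

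**Lemma 5.** Satisfaction is invariant under ≈. From an assertion C one can compute an arithmetical definition of the relation "M is a Γ-model satisfying Cθ", with M, Γ and the closing type substitution θ as arguments.

*Proof.* Use induction on C. Invariance is built into the clauses for ν and ↪, and follows from Lemma 4 for the others. Evaluation is recursively enumerable, so ≈ and functionality are arithmetical. Each clause combines these relations, decidable relations and satisfaction of subformulae by quantifying over finite objects. ∎

An assertion C over Γ is *Γ-local* if, for all Γ′ ⊇ Γ and all Γ′-models M′,

    M′ ⊨ C   iff   M′|Γ ⊨ C.

If Γ has type variables, we require this of all closed instances. A Γ-local assertion is local for every larger context. By Lemma 5 it has the same truth value in a model and in any extension of that model. We omit Γ when it is clear.

An assertion is *plain* if it is built from equations using only Boolean connectives and evaluation formulae.

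**Lemma 6.** Let M be a Γ-model, let e be over Γ, and let D be arbitrary.

(a) M ⊨ ∀u.(u=e ⊃ D) iff M[u:e] ⊨ D.

(b) Quantifiers at base types may be taken to range over constants.

(c) M ⊨ ∀x.(y=injᵢ x ⊃ D) iff either y has the other tag, or D holds after binding x to the component of y.

(d) M ⊨ [!x] (!x=y ⊃ ∀u.D) iff M[u: x:=y] ⊨ D, where u has type Unit.

(e) If J is plain over Γ, and R is an abstraction or `ref x`, then M ⊨ J iff M[u:R] ⊨ J.

*Proof.* (a) The term e is functional and M[u:e] ⊨ u=e. Suppose that M′ = M[u:L] extends M and satisfies u=e. For each (Γ,u)-test T we have T ∼ (let u=e in T) in M′. The latter is a Γ-test, so M′ ≈ M[u:e]. Apply Lemma 5.

(b) If a functional L returns the constant c, the same argument gives M[u:L] ≈ M[u:c].

(c) Let getᵢ y return the component of y if its tag is i, and diverge otherwise. This program is functional, and its result satisfies the equation. In any extension satisfying y=injᵢ x, we have T ∼ (let x=getᵢ y in T). Conclude as in (a).

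(d) Let M_L be the model after x:=L. Clearly M_y ⊨ !x=y. Suppose M_L ⊨ !x=y. Then in M_L,

    T ∼ (x:=!x; T) ∼ (x:=y; T).

The last test overwrites x. It therefore converges in M_L iff it converges in M[v:L], and hence iff it converges in M. So M_L ≈ M_y. Finish with (b).

(e) R commutes with every program N over Γ: the models M[u:R][z:N] and M[z:N][u:R] coincide. For equations, the claim follows from Lemma 4 in one direction and by restriction in the other. Commutation also gives the induction step for evaluation formulae. The Boolean cases are immediate. ∎

## 3. Weakest preconditions

### Definition

All newly bound names below are fresh. Let I be the plain assertion

    I  =  s•()=z{ z = c }.

For u of type α, define

    Pin(G,D) = ∃X ∃Y. νr:Ref X. ∃t:X. ∃s:Unit⇒Y. ∃c:Y. ∃a:Nat⇒α.
                  ( I ∧ ∀u:α. (I ∧ G ⊃ D) ).

The intended witnesses are as follows. The tuple t lists all locations. The function s reads all of them, and c records their present contents. The function a enumerates the locations of type α. The formula does not force these choices, and the proof does not need it to.

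Define

    wp(e,u,D)       = ∀u.(u=e ⊃ D)
    wp(f x,u,D)     = f•x=u{D}
    wp(x:=y,u,D)    = [!x](!x=y ⊃ ∀u.D)
    wp(ref x,u,D)   = Pin(G_ref, D)
    wp(λx.N,u,D)    = Pin(G_N, D)

    wp(let x=N in P,u,D) = wp(N,x,wp(P,u,D))

    wp(if y then N₁ else N₂,u,D)
        = (y=true ⊃ wp(N₁,u,D)) ∧ (y=false ⊃ wp(N₂,u,D))

    wp(case y of {injᵢ xᵢ.Nᵢ},u,D)
        = ⋀ᵢ ∀xᵢ.(y=injᵢ xᵢ ⊃ wp(Nᵢ,u,D))

with the guards

    G_ref = (!u = x) ∧ ∀j:Nat. ¬ a•j=z{ z = u }

    G_N   = □ ∀x ∀k. ( wp(N,z,k•z⇓) ≡ u•x=z{ k•z⇓ } ).

The continuation k has result type Unit. Describing an abstraction by evaluation formulae follows [1,3], and testing with continuations follows [7].

### Opening a model

Let M = (ν l̃)(ξ,σ) be a Γ-model. List all its locations, public and hidden, as l₁,…,lₙ, with lᵢ of type Ref αᵢ. We use n-ary tuples, the empty one being ().

Take X = ∏ Ref αᵢ and Y = ∏ αᵢ. Add a new public location l₀ containing ⟨l₁,…,lₙ⟩, and bind r to it. Once hidden, l₀ is garbage, so this is a legitimate witness for νr. Next use the functional witnesses

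    t = !r
    s = λ(). ⟨!π₁t, …, !πₙt⟩
    c = ⟨!π₁t, …, !πₙt⟩
    a = the function that returns πⱼt on input j if lⱼ has type α,
        and diverges on all other inputs.

The function a is a finite case distinction. Call the resulting model M°. It extends M and satisfies I.

A *candidate over M* is a model with these properties:

- its type is that of M°, together with u:α;
- its environment is that of M°, together with a binding u ↦ U;
- its store has the form σ ⊎ ρ.

So the original locations have literally their original contents. Neither ξ nor σ mentions a location in dom ρ. However, U and ρ may mention any location.

**Lemma 7.** Let R be `ref x` or an abstraction over Γ, and let D be (Γ,u)-local. Suppose that:

- **(G1)** M₁[u:R] ⊨ G for every model M₁ in which this is well typed;
- **(G2)** every candidate over M that satisfies G extends M[u:R].

Then M ⊨ Pin(G,D) iff M[u:R] ⊨ D.

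*Proof.* Suppose M ⊨ Pin(G,D). The witnesses, whatever they are, give an extension M₁ of M satisfying I ∧ ∀u.(I∧G ⊃ D). Instantiate u by the functional program R. The model M₁[u:R] satisfies I by Lemma 6(e), and G by (G1). Hence it satisfies D. It extends M[u:R] by Lemma 4, so locality gives M[u:R] ⊨ D.

Conversely, suppose M[u:R] ⊨ D, and choose the witnesses that give M°. Let M₂ = M°[u:L] satisfy I∧G. We must show M₂ ⊨ D. Put

    put(w) = (π₁t := π₁w; …; πₙt := πₙw).

Let M₃ be the model obtained by running put(c) in M₂. It is a candidate over M. For every test T, in M₂,

    T ∼ (let z = s() in put(z); T) ∼ (put(c); T).

The first step writes back the values just read. The second uses I and the fact that s has no effect. Thus M₂ ≈ M₃, and so M₃ ⊨ G. By (G2), M₃ extends M[u:R]. Hence M₃ and M₂ satisfy D. ∎

### Allocation

**Lemma 8.** For R = `ref x`, the guard G_ref satisfies (G1) and (G2).

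*Proof.* (G1) The new cell contains x. By Lemma 6(b), j ranges over numerals. The call a j cannot return the new location, which is unreachable from a. Distinct locations are distinguished by ==, so z=u fails.

(G2) In a candidate satisfying G_ref, the location U is none of l₁,…,lₙ, since a enumerates all of those that have its type. For a (Γ,u)-test T, the equation !u=x gives

    T ∼ (u:=!u; T) ∼ (u:=x; T).

After the last assignment, T can reach only the store σ ⊎ [U ↦ ξ(x)]. Up to renaming, this is its run in M[u:ref x]. ∎

### Abstraction

This is the central step.

**Lemma 9.** Suppose that, in every model where it is well typed, wp(N,z,k•z⇓) holds iff `let z=N in k z` converges. Then G_N satisfies (G1) and (G2) for R = λx.N.

*Proof.* (G1) Running programs never changes existing variable bindings. So in every later model, u x reduces to N. Both sides of the equivalence in G_N then say that `let z=N in k z` converges.

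(G2) Let M₃ be a candidate satisfying G_N, with u bound to U and with store σ⊎ρ. Put H = (λx.N)ξ. We must prove, for each (Γ,u)-test T, that

    (Tξ[U/u], σ⊎ρ) terminates   iff   (Tξ[H/u], σ) terminates.      (1)

*Step 1: the symbolic run.* Run (Tξ,σ), treating u as an uninterpreted value of function type and allocating outside dom ρ. Use the ordinary reduction rules and one extra rule, called *unfolding*:

    (E[u V], τ) → (E[H V], τ).

By type safety this run never gets stuck. For a symbolic configuration κ = (P,τ), define two instances:

    κ(U) = (P[U/u], τ[U/u] ⊎ ρ),      κ(H) = (P[H/u], τ[H/u]).

An ordinary symbolic step is a reduction step of both instances. An unfolding leaves the H-instance unchanged.

*Step 2: an unfolding does not change whether the U-instance terminates.* Suppose the symbolic run reaches κ = (E[u V],τ), and let κ′ = (E[H V],τ). We build a program that replays the store operations performed so far.

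Introduce a variable y_l for each l in dom τ. Write P* for P with each location l replaced by y_l. The program Replay does the following.

1. It binds the variable for each original location lᵢ to πᵢt.
2. It goes through the allocations and assignments of the symbolic run, in order. An allocation of l with content W becomes `let y_l = ref W* in …`. An assignment of W to l becomes `y_l := W*; …`.
3. It returns `⟨V*, λz.E*[z]⟩`.

Each location is either original or allocated before it is used. So Replay is well typed, contains no location constants, and has only t and u free. It never calls u.

Running Replay in M₃ therefore leaves ρ unchanged. Up to the names of fresh locations, it produces exactly the store τ[U/u]⊎ρ. Consider

    M₄ = M₃[p:Replay][x:π₁p][k:π₂p].

Since M₃ ⊨ G_N, the equivalence inside G_N holds in M₄. By hypothesis, its left side says that κ′(U) terminates. Its right side says that κ(U) terminates. This proves Step 2.

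*Step 3: (1) holds if the symbolic run has finitely many unfoldings.* By Steps 1 and 2, termination of each instance is unchanged along the symbolic run. After the last unfolding, both instances follow the symbolic run step for step. So both terminate if it ends in a value, and both diverge if it is infinite.

*Step 4: the general case.* For q in ℕ, put

    T_q = let m = ref q in
          let u′ = λy. (if !m = 0 then Ω else (m := !m − 1; u y)) in
          T[u′/u].

Let F be any closed function value of the type of u. The run of T_q with u=F copies the run of T with u=F, except that some occurrences of F are wrapped. Applying a wrapper consumes one unit of m, or diverges if none is left. Nothing else can access m. A terminating run makes finitely many applications, so T converges with u=F iff some T_q does.

In the symbolic run of T_q, each unfolding is preceded by its own decrement of m. There are thus at most q unfoldings, and Step 3 proves (1) for every T_q. Taking F=U and F=H in the preceding paragraph gives (1) for T. ∎

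### Proof of Theorem 3

We use induction on N, simultaneously for all contexts and all local D. The construction commutes with type substitution, so we may assume that types are closed. We prove

    M ⊨ wp(N,u,D)   iff   M[u:N] ⊨ D.                               (2)

The formula wp(N,u,D) does not change when the context is enlarged. Hence (2), Lemma 4 and locality of D imply that wp(N,u,D) is local.

- For logical terms and assignments, use Lemma 6(a) and 6(d).
- For applications, (2) is the definition of the evaluation formula.
- For `if`, use the induction hypothesis.
- For `case`, use Lemma 6(c) and the induction hypothesis. Locality of D removes the extra variable xᵢ.
- For `let x=N in P`, the assertion wp(P,u,D) is local by induction. Two uses of the induction hypothesis show that the left side of (2) is equivalent to M[x:N][u:P] ⊨ D. Locality removes x.
- For `ref x`, use Lemmas 7 and 8.
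- For λx.N, the assertion k•z⇓ is local. So the induction hypothesis supplies the assumption of Lemma 9, and Lemma 7 applies. ∎

## 4. A universal test

Fix a closed Γ and an effective enumeration T₀,T₁,… of all Γ-tests.

**Lemma 10.** One can compute a test Run over Γ, j:Nat such that, for every Γ-model M and every n, Run converges in M[j:n] iff Tₙ converges in M.

We use a definitional interpreter in the style of Reynolds [8]. Tests use unboundedly many types, but must share functions and references with M. We therefore keep the finitely many interface types native and encode the rest.

*Proof.* List the variables and public locations of Γ as v₁,…,v_d, with types α₁,…,α_d. Let 𝒯 be the least set containing these types and the base types, and closed under immediate components. It is finite because types are regular trees.

*An auxiliary calculus.* For each closed type α, add a new atomic type [α]. Let α° be α if α∈𝒯. Otherwise let α° be α with each immediate component β replaced by [β]. Add strict coercions

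    in_α from α° to [α],        out_α from [α] to α°.

Terms in_α V are values, and out_α(in_α V) → V. Type safety extends to this calculus: the new rule preserves types, and each closed value of type [α] has the form in_α V.

Consider kernel programs without location constants, in which all operands are variables. We translate N:α to N†:[α], giving each variable of type β the type [β].

In the clauses below, α is the function, reference, product or sum type being constructed or inspected. If α∈𝒯, then ↑ and ↓ mean `in` and `out` at the appropriate component type, which also lies in 𝒯. If α∉𝒯, they are omitted.

    (λx.N)†    = in_α(λy. let x = ↑y in ↓N†)
    (f x)†     = ↑((out_α f)(↓x))
    (ref x)†   = in_α(ref ↓x)
    (!r)†      = ↑(!(out_α r))
    (r := x)†  = in_Unit(out_α r := ↓x)
    (r == r′)† = in_Bool(out_α r == out_α r′)
    ⟨x,y⟩†     = in_α⟨↓x, ↓y⟩
    (πᵢ p)†    = ↑(πᵢ(out_α p))
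    (injᵢ x)†  = in_α(injᵢ ↓x)

    (case y of {injᵢ xᵢ.Nᵢ})†
               = case out_α y of {injᵢ yᵢ. let xᵢ = ↑yᵢ in Nᵢ†}

Variables and `let` are translated homomorphically. Constants and base operations apply `out` to their operands and `in` to their result. A conditional applies out_Bool to its condition and translates its branches. Each clause is well typed, whether or not α∈𝒯.

Given a test T, put it in this kernel form N, with variables xᵢ standing for the vᵢ. Set

    T′ = let x₁ = in_{α₁} v₁ in … let x_d = in_{α_d} v_d in out_Unit N†.

Together with the untranslated model M, this is a well-typed auxiliary configuration. Its run therefore ends in a value or is infinite. We map this run to the original language in two ways.

*Erasure.* Delete the coercions and read [α] as α. A coercion step leaves the erasure unchanged and decreases the number of coercions in the term. Every other step erases to a step. So T′ converges in M iff its erasure does. That erasure differs from the kernel form of T only by `let`-bindings of values, and so is congruent to T.

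*Collapse.* Define the recursive type

    Δ = μZ. (Σ_{τ∈𝒯} τ) + (Z⇒Z) + (Z×Z) + (Z+Z) + Ref Z.

Read every [α] as Δ. Then α° becomes a designated summand: the summand α if α∈𝒯, and otherwise the one of the last four with the same head constructor. Read in_α as its injection, and out_α as its projection, diverging on the other summands.

Values become values, and each auxiliary step becomes one or more steps. So T′ converges in M iff its collapse does. Thus T and the collapse of T′ converge in the same models.

*The interpreter.* Write N‡ for the collapse of N†. After collapse, a translation clause depends on α only through the choice of summand. Apart from variable names and numerals, there are therefore only finitely many clause templates. Code N by a number ⌜N⌝ describing its tree of templates, with variables given by their positions in an environment list.

Define a closed recursive program

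    ev : Nat ⇒ List Δ ⇒ Δ.

It decodes the root template, looks up its operands in the list, and executes that template. In place of each subprogram, it calls ev on the subprogram's code and on the list extended by any newly bound variable.

For x̃ a list containing the free variables of N, we have

    ev ⌜N⌝ [x̃] ≅ N‡.

Indeed, store-free reductions turn the left side into the root template with recursive calls in place of its subprograms. The claim follows by induction on N, since ≅ is a congruence.

Finally, the map sending n to the code of the kernel form of Tₙ is computable. Let `code` be a store-free program computing it. With the coercions read in collapsed form, take

    Run = out_Unit( ev (code j) [in_{α₁} v₁, …, in_{α_d} v_d] ).   ∎

## 5. Proof of Theorem 2

Lemma 5 gives (1)⇒(2), and (3)⇒(1) is trivial.

Assume (2). Let φ(i) be an arithmetic formula defining the codes of members of 𝒫. Let ψ(i,j) be an arithmetic formula saying that Tⱼ converges in the model with code i. By Lemma 6(b), these formulae keep their standard meaning when read as assertions. Define

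    C_𝒫 = ∃i:Nat. ( φ(i) ∧ ∀j:Nat. ( ψ(i,j) ≡ wp(Run,z,T) ) ),

where the last T is the true assertion.

By Theorem 3 and Lemma 10, M ⊨ C_𝒫 iff M passes exactly the same tests as some member of 𝒫. Since 𝒫 is closed under ≈, this holds iff M∈𝒫.

The assertion contains no reachability. It is local because wp(Run,z,T) and the arithmetic formulae are local, and Boolean connectives and base-type quantifiers preserve locality. All the constructions are effective. ∎

**Corollary 11.** Let Γ be closed.

(a) Every assertion over Γ is effectively equivalent, on Γ-models, to a local assertion without reachability.

(b) For every Γ-model M, a single such assertion defines its contextual equivalence class.

(c) Let N and N′ be programs of the same type over Γ, and put A = wp(N,u,k•u⇓). Then N′ ≅ N iff, in the context Γ,k, both of the following hold:

- {A} N′ :ᵤ {k•u⇓} is totally correct;
- {¬A} N′ :ᵤ {¬k•u⇓} is partially correct.

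*Proof.* Parts (a) and (b) follow from Theorem 2, since each ≈-class is arithmetical. The triples in (c) say that `let u=N in k u` and `let u=N′ in k u` converge in the same (Γ,k)-models. Since k can be any λu.(E[u];()), with the result of E discarded, this is the condition of the CIU theorem. ∎

## 6. The proof system

A judgement has the form Γ ⊢ₘ {C} N :ᵤ {D}, with mode m either *tot* or *par*. The assertion C and the program N are typed in Γ, and D is typed in Γ,u. The context lists auxiliary variables as well as program variables.

The judgement is *valid* if the following holds for every closed instance and every Γ-model M satisfying C:

- in mode tot, M[u:N] is defined and satisfies D;
- in mode par, M[u:N] satisfies D if it is defined.

One may instead leave Γ implicit and allow models with arbitrary further variables. That notion of validity is validity in every context typing the triple, and Theorem 1 applies to each closed instance. If C and D are local, the two notions coincide.

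Let e•e′=u{D}ₘ mean e•e′=u{D} in mode tot, and ¬(e•e′=u{¬D}) in mode par. Similarly, wpₘ(N,u,D) means wp(N,u,D) or ¬wp(N,u,¬D). For local D, Theorem 3 shows that wpₘ is the weakest precondition in mode m.

### Rules

An omitted context is Γ and an omitted mode is m. All judgements must be well typed.

    (Exp)     {T} e :ᵤ {u=e}

    (Ref)     {T} ref x :ᵤ {!u=x ∧ u#e}             (e over Γ)

    (App)     {f•x=u{D}ₘ} f x :ᵤ {D}

    (Assign)  {[!x](!x=y ⊃ ∀u.D)} x:=y :ᵤ {D}


              Γ,x,ĩ ⊢_{mⱼ} {Aⱼ} N :_z {Bⱼ}    for j = 1,…,n
    (Abs)     ────────────────────────────────────────────────────
              {J} λx.N :ᵤ { J ∧ ⋀ⱼ □∀x∀ĩ.(Aⱼ ⊃ u•x=z{Bⱼ}_{mⱼ}) }


              {C} R :ᵤ {G}
    (Fun)     ───────────────────────────     (R is e, ref x or λx.N)
              {C ∧ ∀u.(G ⊃ D)} R :ᵤ {D}


              {C} N :ₓ {C′}      Γ,x ⊢ {C′} P :ᵤ {D}
    (Let)     ──────────────────────────────────────
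              {C} let x=N in P :ᵤ {D}


              {C ∧ y=true} N₁ :ᵤ {D}      {C ∧ y=false} N₂ :ᵤ {D}
    (If)      ───────────────────────────────────────────────────
              {C} if y then N₁ else N₂ :ᵤ {D}


              Γ,xᵢ ⊢ {Cᵢ} Nᵢ :ᵤ {D}    for i = 1,2
    (Case)    ──────────────────────────────────────────────────────────
              {⋀ᵢ ∀xᵢ.(y=injᵢ xᵢ ⊃ Cᵢ)} case y of {injᵢ xᵢ.Nᵢ} :ᵤ {D}


              Γ,Θ ⊢ {C} N :ᵤ {D}
    (Open)    ──────────────────
              {Q.C} N :ᵤ {D}


              C ⊃ C′      {C′} N :ᵤ {D′}      D′ ⊃ D
    (Conseq)  ──────────────────────────────────────
              {C} N :ᵤ {D}

The side conditions are as follows.

- In (Abs), J is plain. Each Aⱼ is (Γ,x,ĩ)-local, and each Bⱼ is (Γ,x,ĩ,z)-local.
- In (Let), (Case) and (Open), D is (Γ,u)-local.
- In (Open), Q is ∃X, ∃x or νx. Correspondingly, Θ declares X, or x, or x together with a fresh public location of the same type.
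- In (Conseq), the implications are valid in Γ and in Γ,u respectively.

By Lemma 5, both validity and locality of an assertion are expressed by computable sentences of arithmetic. This proves the last claim of Theorem 1.

### Soundness

Fix a closed instance of a rule.

Rules (Exp), (App), (If) and (Conseq) are immediate from the definitions. Rule (Assign) is Lemma 6(d). Rule (Fun) holds because R is functional and always terminates.

For (Ref), the model M[u:ref x] is itself a representative in which the new location is unreachable from e.

For (Abs), the assertion J is preserved by Lemma 6(e). Let M′ arise from M[u:λx.N] by running programs and then binding x and ĩ. Suppose M′ ⊨ Aⱼ. By locality, M″ = M′|(Γ,x,ĩ) satisfies Aⱼ, so the j-th premise applies to M″. Now M′[z:u x] = M′[z:N]. By Lemma 4, this model is defined iff M″[z:N] is, and then extends it. Locality of Bⱼ gives the required evaluation formula in either mode.

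For (Let), the model M[x:N][u:P] is defined iff M[u:let x=N in P] is, and it restricts to the latter. Apply the two premises and locality of D. Rule (Case) follows in the same way, using Lemma 6(c).

For (Open), a witness for Q.C gives an extension M′ of M satisfying an instance of C. Apply the premise to M′, then use Lemma 4 and locality of D.

### Completeness for local postconditions

We prove by induction on N that, for all Γ, both modes and all local D,

    Γ ⊢ₘ {wpₘ(N,u,D)} N :ᵤ {D}   is derivable.                      (3)

We use (Conseq) freely to replace assertions by equivalent ones. For programs that always terminate, the two modes have equivalent weakest preconditions.

*Logical terms, applications and assignments.* Use (Exp) followed by (Fun), or (App), or (Assign), respectively.

*Let, if and case.* Apply the corresponding rule to the induction hypotheses. In (Let), the intermediate assertion is wpₘ(P,u,D), which is local. Theorem 3 and Lemma 6(c) justify the required implications between preconditions.

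*Allocation.* Let e be the tuple of all variables and public locations of Γ. Rules (Ref) and (Fun) give

    {∀u.(!u=x ∧ u#e ⊃ D)} ref x :ᵤ {D}.

It suffices to show that every (Γ,u)-model M′ extending M and satisfying !u=x ∧ u#e is equivalent to M[u:ref x].

By the meaning of #, we may replace M′ by an equivalent model in which the location of u is unreachable from e. In particular, this location is not public. For every test T, we have T ∼ (u:=x;T) in M′. After that assignment, T sees the store reachable from Γ and one further cell containing x, to which neither Γ nor that store refers. Hence

    M′ ≈ (M′|Γ)[u:ref x] ≈ M[u:ref x],

where the second step is Lemma 4.

*Abstraction.* Let Γ⁺ be Γ extended by the declarations that (Open) associates with the quantifier prefix of Pin. Put A = wp(N,z,k•z⇓). The induction hypothesis gives

    Γ⁺,x,k ⊢_tot {A}  N :_z {k•z⇓}
    Γ⁺,x,k ⊢_par {¬A} N :_z {¬k•z⇓}.

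All four assertions are local. Apply (Abs) with J = I. The two resulting specifications are the two directions of the equivalence in G_N. So (Conseq) gives

    Γ⁺ ⊢ₘ {I} λx.N :ᵤ {I ∧ G_N}.

Rule (Fun) then gives

    Γ⁺ ⊢ₘ {I ∧ ∀u.(I ∧ G_N ⊃ D)} λx.N :ᵤ {D}.

Apply (Open) successively to a, c, s, t, r, Y and X. The precondition becomes Pin(G_N,D), which proves (3).

If {C} N :ᵤ {D} is valid and D is local, then C implies wpₘ(N,u,D). So (3) and (Conseq) derive the judgement. This is case 2 of Theorem 1.

### Completeness for arbitrary postconditions

Let Γ be closed, and let Γ ⊢ₘ {C} N :ᵤ {D} be valid. Corollary 11(a), applied in the context Γ,u, gives a local assertion D′ equivalent to D on all (Γ,u)-models. The judgement with postcondition D′ is valid, and hence derivable by case 2. One use of (Conseq) replaces D′ by D. This proves case 1 and completes the proof of Theorem 1. ∎

The passage from definable weakest preconditions to relative completeness follows Cook's method [9].
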